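\documentclass[12pt,a4paper]{article}
\usepackage[left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amsfonts,cite,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\scri}{\mathfrak I}
\DeclareMathOperator{\sech}{sech}

\title{Exact gravitational collapse to black holes\\ with prescribed supertranslation memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A black hole formed by non-spherical collapse is supertranslated with respect to the vacuum that preceded it. Comp\`ere and Long wrote down the static metric with a finite supertranslation field $C$, related $C$ to the incoming energy up to a term at spatial infinity, and argued that cosmic censorship requires $|DC|\le M/2$. The known dynamical models that produce such a black hole are linear in $C$.

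We determine which fields a collapse without outgoing radiation can produce in the non-linear theory. The null energy condition requires $M+\frac14D^2(D^2+2)C\ge0$. For every smooth $C$ obeying the strict inequality, we give an explicit solution of Einstein's equations with null dust which starts as Minkowski spacetime and is exactly the supertranslated black hole after a finite advanced time. Its singularity is hidden from infinity. The construction extends to accretion with recoil and, with more general matter obeying the dominant energy condition, to slowly rotating Kerr black holes. The term at spatial infinity does not vanish on these solutions. The proposed censorship bound is false, and the optimal bound is $|DC|\le2\lambda M$, where $\lambda=0.6627\ldots$ is the Laplace limit.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

An isolated black hole is expected to settle down to a geometry fixed by its mass and angular momentum. These numbers do not say how the final geometry is placed with respect to the initial one. The asymptotic symmetry group of Bondi, van der Burg, Metzner and Sachs \cite{BMS} contains the supertranslations, and two stationary epochs of the same spacetime generally differ by one of them. This relative supertranslation is what the memory effect measures \cite{SZ}. It also underlies the proposal that black holes carry soft hair \cite{HPS1}.

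Comp\`ere and Long \cite{CL} constructed the Schwarzschild metric with an arbitrary finite supertranslation field $C$ and proposed it as the generic static final state of collapse. They obtained it from a diffeomorphism, and they related $C$ to the collapsing matter through a balance law at null infinity. Three points were left open. No solution of Einstein's equations was shown to evolve into this state. The balance law contains a term $\Delta C_\infty$ at spatial infinity, which they set to zero by assumption. Finally, they argued that cosmic censorship implies
\be
D_ACD^AC\le \frac{M^2}{4}, \label{conj}
\ee
and asked whether this follows from the null energy condition when there is no outgoing radiation.

Hawking, Perry and Strominger then showed that a linearized shock wave supertranslates a Schwarzschild black hole \cite{HPS2}. Extensions to the Vaidya and Kerr metrics \cite{CK,Gaur} are also of first order in the supertranslation, as is the metric on which energy conditions were imposed in \cite{GN}. The exact shock waves used in \cite{CLR} are planar and contain no black hole. Stationary black holes with a finite supertranslation field have been studied as given backgrounds \cite{Iofa,SKB,HZ}. The antipodal junction condition of \cite{Str} has meanwhile been derived in several frameworks for spatial infinity \cite{match}. To our knowledge, no exact collapse to a black hole with a prescribed finite supertranslation field has been constructed.

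Our tool is the Robinson--Trautman family with null dust \cite{RT}, which includes the Vaidya metric and Kinnersley's photon rocket \cite{Kin}. Its Bondi news and energy balance are known \cite{GK}, and the memory of its vacuum members was computed recently \cite{BS,DHLS}. Podolsk\'y and Sv\'itek \cite{PS} used the ingoing metrics to model non-spherical collapse. They took the dust to be homogeneous, so that the metric obeys a backward parabolic equation, and they found that it diverges at late times. We proceed in the opposite order. We prescribe the geometry, including its final state, and prove that the anisotropic dust which supports it has non-negative energy.

There are two questions to answer: which supertranslation fields are allowed by the energy condition, and which of them actually occur. In Section \ref{sec:field} we describe the allowed set, derive optimal bounds on it and evaluate $\Delta C_\infty$. In Section \ref{sec:metric} we show that its whole interior is reached by exact solutions, some of which violate \eqref{conj} without any singularity visible from infinity. We then include recoil and slow rotation. Two longer derivations are given in the appendices.

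\section{Supertranslation fields allowed in the final state}
\label{sec:field}

We set Newton's constant to one. At both null infinities $\scri^\pm$ we label the angular position by a unit vector $x$, with no antipodal identification. The unit sphere has metric $\gamma_{AB}$ and derivative $D_A$, and $\langle\,\cdot\,\rangle$ is the average over it. For a smooth function $C(x)$ we use the notation of \cite{CL},
\be
\begin{gathered}
C_{AB}=-(2D_AD_B-\gamma_{AB}D^2)C,\qquad U=U[C]=\tfrac18C_{AB}C^{AB},\\
E=\tfrac12(D^2+2)C,\qquad \cD=\tfrac14D^2(D^2+2).
\end{gathered}
\ee
One has $D^AD^BC_{AB}=-4\cD C$. The kernel of $\cD$ consists of the harmonics with $l\le1$, which are the translations. We remove them from $C$ by a choice of origin. The static final state of \cite{CL} is then
\be
\begin{split}
ds^2={}&-\Big(\frac{2\rho_s-M}{2\rho_s+M}\Big)^2dt^2\\
&+\Big(1+\frac{M}{2\rho_s}\Big)^4\Big(d\rho^2+\big[((\rho-E)^2+U)\gamma_{AB}+(\rho-E)C_{AB}\big]dx^Adx^B\Big).
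\end{split}\label{CLmetric}
\ee
It follows from the Schwarzschild metric in isotropic coordinates $\vec X_s$ by substituting
\be
\vec X_s=(\rho-C)\,x-DC,\qquad \rho_s^2=|\vec X_s|^2=(\rho-C)^2+|DC|^2. \label{map}
\ee

Near $\scri^-$ we use advanced Bondi coordinates $(V,R,x)$, in which $g_{VV}=-1+2m_B/R+\dots$ and $g_{AB}=R^2\gamma_{AB}+R\,\sigma_{AB}+\dots$. In terms of the news $N_{AB}=\partial_V\sigma_{AB}$, the Bondi mass formula is
\be
\partial_V\Big(m_B-\frac14D^AD^B\sigma_{AB}\Big)=\frac18N_{AB}N^{AB}+4\pi\lim_{R\to\infty}R^2T_{VV}. \label{bondi}
\ee
We consider the ideal collapse of \cite{CL}. The initial state is the vacuum, the matter obeys the null energy condition, nothing leaves through $\scri^+$, and the final state is a stationary black hole of mass $M$ at rest. The mass aspect then equals $M$ on all of $\scri^+$, and it is taken to be continuous across spatial infinity. The definition of an ideal collapse therefore includes the boundary conditions
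\be
(m_B,\sigma_{AB})\to(0,0)\quad(V\to-\infty),\qquad (m_B,\sigma_{AB})\to(M,C_{AB})\quad(V\to+\infty). \label{bc}
\ee
Here $C$ is the supertranslation from the initial shear-free cuts of $\scri^-$ to the final ones. Integrating \eqref{bondi} gives the balance law of \cite{SZ,CL},
\be
M+\cD C=F\ge0, \label{law}
\ee
where $F(x)$ is the time integral of the right-hand side of \eqref{bondi}.

The news term contains further information. Suppose that the radiation arriving from the direction $x$ lasts for a Bondi time $\tau(x)$. Since $\int N_{AB}\,dV=C_{AB}$, the Cauchy--Schwarz inequality gives
\be
\tau\,(M+\cD C)\ge U. \label{duration}
\ee
Moreover, whatever the duration, $F(x)=0$ forces $C_{AB}(x)=0$. As an example, take the toy model $C=\frac{\alpha M}{6}(3\cos^2\theta-1)$ of \cite{CL} with $0<\alpha\le1$. On the equator $F$ takes its minimum $\delta=(1-\alpha)M$ and $U=\alpha^2M^2/4$, so that
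\be
\tau\ge\frac{\alpha^2M^2}{4\delta}. \label{toy}
\ee
The endpoint $\alpha=1$ satisfies \eqref{law} but cannot be reached. A general existence statement must therefore assume the strict inequality $F>0$.

Let us now determine how large $C$ can be. We use the Green function of \cite{SZ} in the form
\be
\cG(z)=1+2(1-z)\ln\frac{1-z}{2},\qquad z=x\cdot y .
\ee
It has zero average and obeys $(D^2+2)\cG=4+6z+4\ln\frac{1-z}{2}$. Since $D^2\ln(1-z)=4\pi\delta^2(x,y)-1$, we get $\cD\cG=4\pi\delta^2(x,y)-1-3z$. Therefore
\be
C(x)=M\int\cG(x\cdot y)\,d\nu(y),\qquad d\nu=\frac{F\,d^2\Omega}{4\pi M}. \label{green}
\ee
Because $\cD C$ has no $l\le1$ harmonics, $\nu$ is a probability measure with $\int y\,d\nu=0$. In particular $\int z\,d\nu=0$ for every $x$. The second derivatives of $\cG(x\cdot y)$ on the sphere are integrable, so \eqref{green} can be differentiated twice under the integral.

The function $\cG$ is convex, with $\cG''=2/(1-z)$ and $\cG(\pm1)=1$. Hence $C\le M$, and Jensen's inequality gives $C\ge M\cG(0)$. The kernel $2+3z+2\ln\frac{1-z}{2}$ of $E$ is concave, so $E/M$ is at most its value at $z=0$. The trace-free Hessian of $\cG$ has eigenvalues $\pm\frac12(1-z^2)\cG''=\pm(1+z)$, while that of $C$ has eigenvalues $\pm\sqrt U$. Thus $\sqrt U\le M\int(1+z)\,d\nu$. Together with $D^2C=2(E-C)$, these observations give
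\be
(1-2\ln2)M\le C\le M,\qquad E\le(2-2\ln2)M,\qquad D^2C\le2M,\qquad U\le M^2. \label{bounds}
\ee
The last inequality is implicit in Thorne's formula for the memory \cite{Thorne}. The gradient requires a different argument, which is given in Appendix \ref{app:grad}. The result is
\be
|DC|\le2\lambda M,\qquad \lambda=\max_{\eta}\frac{\eta}{\cosh\eta}=0.6627\ldots \label{grad}
\ee
The number $\lambda$ is the Laplace limit of celestial mechanics.

None of these constants can be improved. If $\nu$ consists of two equal beams from the poles, then with $z=\cos\theta=\tanh\eta$,
\be
\frac CM=1+(1-z)\ln\frac{1-z}{2}+(1+z)\ln\frac{1+z}{2},\qquad |DC|=\frac{2M|\eta|}{\cosh\eta}.
\ee
This field saturates \eqref{grad}. It saturates $C\le M$ at the poles and the other bounds in \eqref{bounds} on the equator. All these values are approached by smooth, even and strictly positive profiles $F$ which concentrate at the poles.

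A simple polynomial already violates \eqref{conj}. For $z=\cos\theta$ one has $\cD z^2=6z^2-2$ and $\cD z^4=90z^4-72z^2+6$. It follows that
\be
C=M\Big(\frac35z^2+\frac1{20}z^4-\frac{21}{100}\Big)\quad\text{has}\quad F=M\Big(\frac1{10}+\frac92z^4\Big),\qquad |DC|_{\theta=\pi/4}=\frac{13}{20}M. \label{counter}
\ee

It remains to transport $C$ to $\scri^+$. All the solutions below are exactly stationary near spatial infinity, where they have standard null times $u_s$ and $v_s$. The frame inherited from the initial vacuum is $V=v_s+C(x)$. A frame on $\scri^+$ in which the final field is $C_{stat}$ has retarded time $u=u_s-C_{stat}(x)$. A junction condition is a rule $C\mapsto C_{stat}$, and the rule of \cite{Str} is
\be
C_{stat}(x)=-C(-x). \label{junction}
\ee
It was set aside in \cite{CL} because it had been obtained near Minkowski spacetime. However, it is the only continuous linear rule that commutes with Lorentz transformations and preserves time translations, $1\mapsto-1$. Indeed, any other such rule differs from \eqref{junction} by a map that commutes with rotations, and so multiplies the harmonics of degree $l$ by a number $c_l$, with $c_0=1$. The generator of a boost acts on Legendre polynomials as
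\be
\big[(1-z^2)\partial_z+z\big]P_l=\frac{l(l+2)P_{l-1}-(l^2-1)P_{l+1}}{2l+1}.
\ee
Commutation with it forces $c_l=c_{l-1}$ for all $l\ge1$. The boundary term of \cite{CL} is therefore
\be
\Delta C_\infty(x)\equiv C_{stat}(x)-C(-x)=-2C(-x). \label{caveat}
\ee
When there is strictly no outgoing radiation, the covariant value of $C_{stat}$ thus has the opposite sign to the one obtained by setting $\Delta C_\infty=0$. The bounds on $|DC|$ and $U$ do not depend on this sign. In what follows we label the final state by $C$.

\section{Collapse metric with a prescribed final state}
\label{sec:metric}

We now prove the converse of \eqref{law}. Fix $M>0$ and a smooth field $C$ such that
\be
\delta\equiv\min_x\,(M+\cD C)>0. \label{strict}
\ee
Since $\langle\cD C\rangle=0$, we have $\delta\le M$. The bounds \eqref{bounds} apply, because their proof used only \eqref{law}.

\subsection{Metric from the Robinson--Trautman family}

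Let $p(v,x)>0$ and $m(v)$ be arbitrary smooth functions, and let a dot denote $\partial_v$. The metric
\be
ds^2=-H\,dv^2+2\,dv\,dr+\frac{r^2}{p^2}\gamma_{AB}dx^Adx^B,\qquad H=K+2r\frac{\dot p}{p}-\frac{2m}{r}, \label{RT}
\ee
where $K=p^2+pD^2p-|Dp|^2$ is the Gauss curvature of $p^{-2}\gamma_{AB}$, solves Einstein's equations with the source
\be
T_{\mu\nu}=\frac{\Phi}{4\pi r^2}\,\partial_\mu v\,\partial_\nu v,\qquad \Phi=\dot m-3m\frac{\dot p}{p}+\frac14p^2D^2K. \label{source}
\ee
This is the Robinson--Trautman solution \cite{RT}; see equations (1), (2) and (7) of \cite{PS} with $u=-v$. If $\Phi\ge0$, the source is null dust and obeys the dominant energy condition. The Bochner identity on the unit sphere,
\[
D^2|Dp|^2=2|DDp|^2+2Dp\cdot D(D^2p)+2|Dp|^2,
\]
gives $D^2K=4p\,\cD p-4U[p]$. Hence
\be
\frac{\Phi}{p^3}=\partial_v\Big(\frac{m}{p^3}\Big)+\cD p-\frac{U[p]}{p}. \label{master}
\ee

We first form a small spherical black hole quickly, in order to hide the singularity. We then build up the supertranslation field slowly, in order to control the non-linear terms in \eqref{master}. Define
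\be
m_0=\frac\delta2,\qquad T=\frac{48M^2}{\delta},\qquad \epsilon=\frac{2M}{T}=\frac{\delta}{24M}\le\frac1{24}.
\ee
Choose a smooth function $\chi(v)$ with compact support in $(0,T)$ such that
\be
\int\chi\,dv=1,\qquad 0\le\chi\le\frac2T,\qquad |\dot\chi|\le\frac8{T^2},\qquad \int|\dot\chi|\,dv\le\frac4T .
\ee
A smoothed trapezoid whose plateau and two ramps each have length $3T/10$ will do. We take
\be
p(v,x)=1+\chi(v)\,C(x). \label{ansatz}
\ee
Since $|C|\le M$, we have $|p-1|\le\epsilon$. Equation \eqref{master} becomes
\be
\Phi=\dot m-\frac{3m\dot\chi C}{p}+p^3\chi\,\cD C-p^2\chi^2U .
\ee
Suppose that $0\le m\le M$. Using $\cD C\ge-(M-\delta)$, $|C|\le M$ and $U\le M^2$, we obtain $\Phi\ge\dot m-w$ at all angles, where
\be
w(v)=\frac{3M^2|\dot\chi|}{1-\epsilon}+(1+\epsilon)^3(M-\delta)\chi+(1+\epsilon)^2M^2\chi^2 .
\ee
The integral of $w$ is smaller than the mass that remains to be accreted:
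\be
\begin{split}
\int w\,dv&\le\frac{6M\epsilon}{1-\epsilon}+(1+\epsilon)^3(M-\delta)+(1+\epsilon)^2M\epsilon\\
&\le M-\delta+(6.3+3.2+1.1)M\epsilon\;<\;M-\delta+12M\epsilon=M-m_0 .
\end{split}
\ee
The function $w$ is continuous with compact support in $(0,T)$. We can therefore choose a smooth non-decreasing mass function with
\be
m=0\ \ (v\le-m_0),\qquad m(0)=m_0,\qquad \dot m\ge w,\qquad m=M\ \ (v\ge T). \label{mass}
\ee
With the choices \eqref{ansatz} and \eqref{mass}, the metric \eqref{RT} has $\Phi\ge0$ everywhere. It is Minkowski spacetime for $v\le-m_0$ and the Schwarzschild spacetime of mass $M$ for $v\ge T$.

\subsection{Supertranslation memory}

To compare the two stationary regions we need a single Bondi frame on $\scri^-$. The relation between Robinson--Trautman time and Bondi time is known \cite{GK,BS,DHLS}, and it is quickly recovered. In terms of $\Omega=p/r$,
\be
\Omega^2ds^2=-2p\,dv\,d\Omega+\gamma_{AB}dx^Adx^B+2\Omega\,D_Ap\,dx^Adv-\Omega^2\Big(K-\frac{2m\Omega}{p}\Big)dv^2 .
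\ee
This metric is smooth at $\Omega=0$. The cuts of $\scri^-$ carry the unit round metric, and the null generator is $-\nabla\Omega=p^{-1}\partial_v$. A Bondi time therefore obeys $\partial_vV=p$. The one that agrees with the initial Minkowskian time is
\be
V=v+X(v)\,C(x),\qquad X(v)=\int_{-\infty}^v\chi\,dv' . \label{V}
\ee
The hypersurfaces of constant $v$ are shear-free. By the transformation law of the shear under a change of cut \cite{BMS}, the Bondi shear and news at the points \eqref{V} are
\be
\sigma_{AB}=X\,C_{AB},\qquad N_{AB}=\frac{\chi}{p}\,C_{AB}.
\ee
For $v\ge T$ we have $V=v+C$, and the boundary conditions \eqref{bc} hold exactly.

This is the frame to which \eqref{CLmetric} is adapted. Let $r_*$ be the tortoise coordinate, regarded as a function of the isotropic radius, so that $v=t+r_*(\rho_s)$ in the final region. Equation \eqref{map} gives $\rho_s=\rho-C+O(\rho^{-1})$. The advanced time $t+r_*(\rho)$ of \eqref{CLmetric} thus tends to $v+C=V$ on $\scri^-$.

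As a check, the integral of \eqref{master} over $v$ is
\be
M+\cD C=\int\Big(\frac{\Phi}{p^3}+\frac{\chi^2U}{p}\Big)dv .
\ee
The two terms are the dust flux $4\pi R^2T_{VV}\,dV$ and the wave flux $\frac18N_{AB}N^{AB}dV$, in agreement with \eqref{law}. Along each generator of $\scri^-$, the process lasts for a Bondi time at most $m_0+T+C\le50M^2/\delta$. Comparison with \eqref{toy} shows that the scaling $M^2/\delta$ cannot be improved in general as $\delta\to0$.

\subsection{Causal structure}

The null vector $-\partial_r$ is future directed. From \eqref{RT}, every future directed causal curve obeys
\be
dv\ge0,\qquad 2\,dr\le H\,dv. \label{causal}
\ee
Since $H$ grows at most linearly with $r$, no such curve reaches $r=\infty$ at finite $v$. Future null infinity is therefore that of the Schwarzschild region. It is complete, and no radiation crosses it.

The metric is smooth except on the set $r=0$, $v\ge-m_0$. For $v\le0$ we have $H\le1$. For $v\ge0$ and $r\le m_0\le M/2$, the bounds $D^2C\le2M$ and $|C|\le M$ give
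\be
H\le(1+\epsilon)^2+2\epsilon(1+\epsilon)+\frac{2\epsilon^2}{1-\epsilon}-2<0 .
\ee
By \eqref{causal}, no future directed causal curve can then leave the region
\be
r\le m_0+\tfrac12\min(v,0).
\ee
This region contains a neighbourhood of the singular set, which is thus inside the black hole.

We have obtained our main result. \emph{Every ideal collapse obeys $M+\cD C\ge0$. Conversely, for every smooth $C$ with $\delta=\min(M+\cD C)>0$, equations \eqref{RT}, \eqref{ansatz} and \eqref{mass} define an ideal collapse of null dust. It leads from Minkowski spacetime to the black hole \eqref{CLmetric} within a Bondi time $50M^2/\delta$, and no singularity is visible from $\scri^+$.}

In particular, the constants in \eqref{bounds} and \eqref{grad} are optimal among actual solutions. The field \eqref{counter} is produced by one of these solutions, so \eqref{conj} follows neither from the energy conditions nor from weak cosmic censorship. The reason can be read from \eqref{map}. A curve of fixed $x$ is a straight line in isotropic coordinates, with impact parameter $|DC|$. When $|DC|>M/2$, this coordinate line passes beside the horizon $\rho_s=M/2$, which is still present and regular.

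\subsection{Initial mass and recoil}

The same method gives a non-linear counterpart of the hair implant of \cite{HPS2}. For a future timelike momentum $Q=(Q^0,\vec Q)$ of mass $m_Q$, define
\be
p_Q=\frac{Q^0+\vec Q\cdot x}{m_Q},\qquad \mu_Q=\frac{m_Q}{p_Q^3}.
\ee
For $p=p_Q$ and $m=m_Q$ one has $K=1$, and \eqref{RT} is a moving Schwarzschild black hole. Its mass aspect $\mu_Q$ is homogeneous of degree one in $Q$ and obeys $\langle(1,-x)\mu_Q\rangle=Q$.

Take any initial momentum $Q_0$ and any smooth profile $F>0$. Define $Q_1$ and $C$ by
\be
Q_1=Q_0+\langle(1,-x)F\rangle,\qquad \cD C=F+\mu_{Q_0}-\mu_{Q_1}. \label{recoil}
\ee
The first equation is the solvability condition for the second. For a number $\kappa>1$ and $0\le s\le1$, let
\[
Q(s)=(1-s)Q_0+s\,Q_1/\kappa,\qquad F_\kappa=F-(1-\kappa^{-1})\mu_{Q_1}.
\]
The functions $F_\kappa$ and $\partial_s\mu_{Q(s)}$ have the same $l\le1$ harmonics. There is thus a unique $c_s$ without such harmonics which solves $\cD c_s=F_\kappa-\partial_s\mu_{Q(s)}$, and \eqref{recoil} gives $\int_0^1c_s\,ds=C$.

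Let $s$ and $q$ be smooth non-decreasing functions of $v/T$ which are constant outside $[0,1]$. We let $s$ go from $0$ to $1$ and $q$ from $1$ to $\kappa$, with $q'>0$ on the support of $s'$. We set
\be
p=p_{Q(s)}+\frac{s'}{T}\,c_s,\qquad m=q\,m_{Q(s)} .
\ee
The function $p_Q$ is annihilated by $\cD$ and by the trace-free Hessian. Equation \eqref{master} therefore gives
\be
\frac{T\,\Phi}{p^3}=q'\mu_{Q(s)}+s'\big[F_\kappa+(q-1)\,\partial_s\mu_{Q(s)}\big]+O(T^{-1}),
\ee
with a uniform remainder that vanishes outside the support of $s'$. The bracket tends uniformly to $F$ as $\kappa\to1$, and we fix $\kappa$ so that it is positive. The first term has a positive lower bound on the support of $s'$. Hence $p>0$ and $\Phi\ge0$ everywhere once $T$ is large enough.

The accumulated shift $\int_0^Tp\,dv$ equals $C$ up to a translation, and the integral of \eqref{master} shows that the total incoming flux is $F$. Since $m$ is bounded below, $H<0$ at small $r$, and the singularity stays hidden. A Schwarzschild black hole can thus absorb any smooth positive energy profile without emitting anything, and it acquires exactly the momentum and the memory \eqref{recoil}.

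\subsection{Rotating final states}

Section \ref{sec:field} applies unchanged to a Kerr final state. For existence we cannot use the Kerr--Vaidya metric, which violates the null energy condition \cite{DT}. We use instead the following statement, proved in Appendix \ref{app:kerr}.

Let $0<r_0\le M_1<M$. For all sufficiently small $|a|$ there is a smooth metric on $r\ge r_0$ which obeys the dominant energy condition and passes, in a finite advanced time, from the Schwarzschild metric of mass $M_1$ to the Kerr metric with parameters $(M,a)$. The boundary $r=r_0$ is spacelike, and the cuts of $\scri^-$ at constant $v$ remain shear-free Bondi cuts.

Given $C$ obeying \eqref{strict}, we first perform the static construction with final mass $M_1=M-\delta/2$ and margin $\delta/2$. We then append the transition above, with $r_0=\delta/4$. It adds no memory, and the omitted region $r<r_0$ cannot communicate with infinity. We conclude that \emph{there is $a_0(M,\delta)>0$ such that every Kerr black hole with $|a|<a_0$ and $M+\cD C\ge\delta$ is the exact final state of an ideal collapse obeying the dominant energy condition.} In the last stage the matter is not null dust, and it is specified only through its stress tensor.

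\section{Conclusions and Outlook}

The supertranslated black hole of Comp\`ere and Long is an exact final state of collapse. Without outgoing radiation, the attainable fields lie in the convex set $M+\cD C\ge0$ and include its whole interior. In this interior, the non-linear field equations and weak cosmic censorship impose no further restriction. The bound $|DC|\le M/2$ has to be replaced by $|DC|\le2\lambda M\approx1.33M$, and Poincar\'e covariance fixes the term at spatial infinity to be \eqref{caveat}.

Several questions remain open. On the boundary of the allowed set we have only the necessary condition that $C_{AB}$ vanish wherever $F$ does. Our rotating solutions have small spin, and we do not know whether the same set of fields is attainable for all $|a|<M$. Finally, the incoming gravitational waves in our solutions are tuned so that nothing is scattered out. We make no claim about the field left by a generic radiating collapse. The solutions could nevertheless serve as exact tests of numerical methods that extract memory and fix BMS frames.

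\appendix

\section{Optimal bound on the gradient}
\label{app:grad}

Choose Cartesian axes with $x$ along the third axis and $DC(x)$ along the first. We have $\cG'(z)=-2\ln(1-z)+\text{const}$ and $\int y\,d\nu=0$. For any constants $b$ and $c$, equation \eqref{green} therefore gives
\be
|DC(x)|=2M\int h\,d\nu,\qquad h(y)=y_1\big(c-\ln(1-y_3)\big)-b\,y_3 .
\ee
It is enough to find $b$ and $c$ such that $h\le\lambda$ on the sphere. At fixed $y_3=\tanh\eta$ the function $h$ is linear in $y_1$, so we need only consider $y_1=\pm\sech\eta$. The poles follow by continuity. After multiplication by $\cosh\eta$, the two inequalities to be proved are
\be
f_\pm(\eta)\equiv\lambda\cosh\eta+b\sinh\eta\mp(\eta+\ln\cosh\eta+c)\ge0 .
\ee
Let $\eta_0>0$ be the point where $\eta/\cosh\eta$ is maximal, so that $\lambda\cosh\eta_0=\eta_0$ and $\lambda\sinh\eta_0=1$. We take
\be
b=\lambda\tanh^2\eta_0,\qquad c=b\sinh\eta_0-\ln\cosh\eta_0 .
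\ee
Then $0<b<\lambda$ and $b\cosh\eta_0=\tanh\eta_0$. Substitution shows that $f_\pm$ and $f_\pm'$ vanish at $\eta=\pm\eta_0$.

The function $f_-$ is convex, because $f_-''=\lambda\cosh\eta+b\sinh\eta+\sech^2\eta>0$. It is therefore non-negative. For $f_+$ we write
\be
e^{-\eta}f_+'=\frac{\lambda+b}{2}-\frac{\lambda-b}{2}e^{-2\eta}-\sech\eta ,
\ee
which vanishes at $\eta_0$. For $\eta>\eta_0$ both subtracted terms are smaller than at $\eta_0$, so $f_+'>0$. For $|\eta|\le\eta_0$ both are at least as large as at $\eta_0$, so $f_+'\le0$. For $\eta<-\eta_0$ we have
\[
e^{-2\eta}>\cosh2\eta_0=\frac{\lambda+b}{\lambda-b},
\]
so again $f_+'<0$. The global minimum of $f_+$ is thus $f_+(\eta_0)=0$. This proves \eqref{grad}.

\section{Transition from Schwarzschild to Kerr}
\label{app:kerr}

We surround the black hole with a temporary spherical atmosphere whose stresses dominate those needed to change the spin. All metrics in this appendix have the form
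\be
ds^2=-W\,dv^2+2\,dv\,dr+2\beta_A\,dx^Adv+g_{AB}\,dx^Adx^B,\qquad r\ge r_0. \label{NU}
\ee

\subsection{Kerr metric in affine null coordinates}

For small $|a|$ the Kerr metric $ds_a^2$ of mass $M$ can be written as \eqref{NU}, with $v$-independent coefficients
\be
W=1-\frac{2M}{r}+O(ar^{-3}),\qquad \beta_A=O(ar^{-1}),\qquad g_{AB}=r^2\gamma_{AB}+O(ar^{-1}). \label{falloff}
\ee
Here $O(ar^{-j})$ denotes $ar^{-j}$ times a smooth function of $(a,1/r,x)$.

To see this, start from the ingoing Kerr--Schild form $\eta_{\mu\nu}+2fk_\mu k_\nu$. Use the advanced spherical coordinates $(v,r,x)$ of $\eta_{\mu\nu}$ and set $\omega=1/r$. Then $f=M\omega+O(a^2\omega^3)$ and $k=dv+O(a)$ are smooth up to $\omega=0$, and $k_v=1$. Hence
\be
\omega^2ds_a^2=-\omega^2(1-2M\omega)dv^2-2\,dv\,d\omega+\gamma_{AB}dx^Adx^B+O(a\omega^3). \label{conf}
\ee
Consider the null geodesics that enter the spacetime orthogonally to the cuts of $\omega=0$ at constant $v$. For $a=0$ they are the lines of constant $(v,x)$. By smooth dependence on $a$ and invariance under shifts of $v$, they foliate the range $0\le\omega\le2/r_0$ when $|a|$ is small. Label them by their initial points $(v',x')$, and let $r'$ be the affine parameter with $\nabla v'\cdot\nabla r'=1$ and $r'-r\to0$ at infinity. In these coordinates the metric has the form \eqref{NU}.

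The equations $|\nabla v'|^2=0$, $\nabla v'\cdot\nabla x'=0$ and $\nabla v'\cdot\nabla r'=1$ determine the $\omega$-derivatives of $v'$, $x'$ and $1/r'$. By \eqref{conf}, the unprimed coordinates satisfy them with errors $O(a\omega^3)$ in these derivatives. Thus $v'-v$, $x'-x$ and $1/r'-\omega$ are $O(a\omega^4)$, and \eqref{conf} also holds in the new coordinates. This gives the fall-off of $\beta_A$ and $g_{AB}$. That of $W$ follows from $W=-g(\partial_v,\partial_v)=1-2f$.

\subsection{Interpolating metric and energy condition}

Let $(\ell,n,e_1,e_2)$ be the null frame with $\ell=-\partial_r$ and $\ell\cdot n=-1$, where the $e_i$ are orthonormal and tangent to the spheres. Suppose that $T_{\ell\ell}=T_{\ell i}=0$ and that the matrix $S_{ij}=T_{ij}+T_{\ell n}\delta_{ij}$ is positive definite. A null rotation about $\ell$ with parameter $-(S^{-1})_{ij}T_{nj}$ removes $T_{ni}$. It leaves $T_{\ell n}$ and $T_{ij}$ unchanged and lowers $T_{nn}$ by $T_{ni}(S^{-1})_{ij}T_{nj}$. The stress tensor is then the sum of null dust and of a fluid with density $T_{\ell n}$, radial pressure $-T_{\ell n}$ and transverse stress $T_{ij}$. The dominant energy condition therefore holds if
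\be
\|T_{ij}\|\le T_{\ell n},\qquad T_{nn}\ge T_{ni}(S^{-1})_{ij}T_{nj}, \label{DEC}
\ee
where $\|\cdot\|$ is the operator norm.

For the atmosphere we use Husain's spherical null fluid \cite{Husain}, with $W=1-2m(v)/r+2\psi(v)r^{-3/2}$. Its non-zero stress components are
\be
8\pi T_{nn}=\frac{2}{r^2}\Big(\dot m-\frac{\dot\psi}{\sqrt r}\Big),\qquad 8\pi T_{\ell n}=\psi\,r^{-7/2},\qquad T_{ij}=\frac34T_{\ell n}\delta_{ij}. \label{husain}
\ee
On a first interval $[v_1,v_2]$ we let $\psi$ increase smoothly from $0$ to $(M-M_1)\sqrt{r_0}$, with $m=M_1+\psi/\sqrt{r_0}$. On a second interval $[v_2,v_3]$ we keep $m=M$ and let $\psi$ return smoothly to zero, with $\dot\psi<0$ in the interior and $\psi\propto e^{-M/(v_3-v)}$ near $v_3$. The dominant energy condition holds on both intervals for $r\ge r_0$.

Now let a smooth function $\zeta(v)$ rise from $0$ to $1$ on a closed interval $I\subset(v_2,v_3)$. For $v\ge v_2$ we define
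\be
ds^2=ds^2_{a\zeta(v)}-2\psi(v)\,r^{-3/2}dv^2, \label{spinup}
\ee
where $a$ is replaced by $a\zeta(v)$ in the coefficients of \eqref{NU}. This is the spherical solution before $I$, and it is the Kerr metric for $v\ge v_3$. It remains to check \eqref{DEC} from the beginning of $I$ until $v_3$. On that range $\psi\le\text{const}\times|\dot\psi|$.

We need to know how $v$-derivatives enter the Ricci tensor of \eqref{NU}. Each term contains two derivatives and is polynomial in $W$ and $\beta_A$. The form \eqref{NU} is preserved by opposite constant rescalings of $v$ and $r$. Under them $\partial_v$, $\partial_r$, $\beta_A$ and $W$ have weights $1$, $-1$, $1$ and $2$. Counting weights gives three facts.
\begin{itemize}
\item $R_{rr}$ and $R_{rA}$ contain neither $W$ nor $v$-derivatives.
\item A term of $R_{vr}$ or $R_{AB}$ contains at most one $v$-derivative, which acts on $g_{AB}$.
\item Terms with two $v$-derivatives occur only in $R_{vv}$ and involve only $g_{AB}$. Terms with $\partial_vW$ also occur only in $R_{vv}$. Covariance on the sphere and comparison with the spherical case fix the latter to be $-\frac14\partial_vW\,g^{AB}\partial_rg_{AB}$.
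\end{itemize}
By the first fact, $T_{\ell\ell}$ and $T_{\ell i}$ vanish exactly for \eqref{spinup}, as they do for the Kerr metric.

We estimate the other components in the basis $(\partial_v,\partial_r,r^{-1}\partial_A)$, where each radial or angular derivative gains a factor $1/r$. By \eqref{falloff}, the $a$-dependent part of the metric is $O(ar^{-3})$ in the angular block and $O(ar^{-2})$ elsewhere. By the second and third facts, turning on $a$ changes $R_{vr}$ and $R_{AB}$ by $O(ar^{-4})$, and it changes $R_{vA}$ and $R_{vv}$ by $O(ar^{-3})$.

The only term containing $\dot\psi$ is $2|\dot\psi|r^{-5/2}(1+O(a))$, in $R_{vv}$. For all other terms, the estimates of the changes hold with an additional factor $\psi$. On $I$ this is because $\psi$ has a positive lower bound. After $I$ it is because the changes are polynomial in $\psi$ and vanish at $\psi=0$, where the metric is Ricci flat. Combining this with \eqref{husain} and $\psi\le\text{const}\times|\dot\psi|$, we find
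\be
\begin{aligned}
8\pi T_{\ell n}&=\psi\,r^{-7/2}\big(1+O(a)\big),& 8\pi T_{ij}&=\psi\,r^{-7/2}\big(\tfrac34\delta_{ij}+O(a)\big),\\
8\pi T_{nn}&=2|\dot\psi|\,r^{-5/2}\big(1+O(a)\big),\quad& T_{ni}&=O(a\,\psi\,r^{-3}),
\end{aligned}
\ee
uniformly in $v$, $x$ and $r\ge r_0$. In particular $T_{ni}(S^{-1})_{ij}T_{nj}=O(a^2\psi\,r^{-5/2})$. Both inequalities in \eqref{DEC} therefore hold for small $|a|$.

At $r=r_0$ we have $g^{rr}\le1-2M_1/r_0+O(a)<0$ throughout, so this boundary is spacelike and future directed causal curves can only cross it inwards. Finally, $g_{AB}=r^2\gamma_{AB}+O(r^{-1})$ at all times. The cuts of constant $v$ are thus shear-free Bondi cuts, and the transition leaves $C$ unchanged.

\end{document}
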